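# Long-range Dirac operators: the sharp decay exponent in Rellich's theorem, and radiation conditions with mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arita and Ito proved Rellich's theorem in the Agmon–Hörmander space $\mathcal B_0^*$ for Dirac operators whose general matrix-valued long-range part is $O(|x|^{-a})$ with $a>1/2$. We prove the endpoint $a=1/2$ without any smallness assumption. We allow Dini rather than power bounds on derivatives, and much more slowly decaying magnetic terms. We then show that the exponent is optimal: for every $a<1/2$ there is a smooth Hermitian potential on $\mathbb R^3$, of size $O(|x|^{-a})$ and with short-range gradient, which produces an embedded eigenvalue. Finally, we remove the massless assumption from the radiation bounds and from Sommerfeld's uniqueness theorem, and we double the range of weights for electromagnetic potentials.

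## 1. Introduction

### 1.1. Setting

Let $\alpha_1,\dots,\alpha_d$ be Hermitian $n\times n$ matrices with $\{\alpha_j,\alpha_l\}=2\delta_{jl}$. Let
$$H=D+q,\qquad D=-i\alpha\cdot\nabla,\qquad R(z)=(H-z)^{-1}$$
on $L^2(\mathbb R^d;\mathbb C^n)$, where $q$ is bounded, measurable and Hermitian. Write $r=|x|$, $\omega=x/r$ and $J=\alpha\cdot\omega$.

Let $F_0$ be the indicator of $\{r<2\}$ and $F_\nu$, $\nu\ge1$, that of $\{2^\nu\le r<2^{\nu+1}\}$. Put
$$\|\psi\|_{\mathcal B}=\sum_\nu2^{\nu/2}\|F_\nu\psi\|_{L^2},\qquad \|\phi\|_{\mathcal B^*}=\sup_\nu2^{-\nu/2}\|F_\nu\phi\|_{L^2}.$$
The closed subspace $\mathcal B_0^*\subset\mathcal B^*$ is defined by $2^{-\nu/2}\|F_\nu\phi\|_{L^2}\to0$.

Call a matrix $X$ *isotropic* if $\tilde X:=\alpha_jX\alpha_j$ (no summation) is independent of $j$. Then $\tilde X=JXJ$. The main example is $V+m\beta$, where $V,m$ are real and $\beta$ is a Hermitian involution anticommuting with all $\alpha_j$.

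**Hypothesis (H).** For large $r$, $q=q_0+q_1+q_2$ with bounded Hermitian terms. Here $q_0$ is $C^1$ and isotropic, $q_1$ is locally Lipschitz on each ray, and
$$r|\nabla q_0|+r|\partial_rq_1|+r|q_2|+|q_1|^2\le\epsilon(r),$$
where $\epsilon$ is nonincreasing and $\int^\infty\epsilon(r)\,dr/r<\infty$.

Let $m_+$ be the upper limit at infinity of the largest eigenvalue of $q_0$, and $m_-$ the lower limit of the smallest. Throughout, $I\subset\mathbb R\setminus[m_-,m_+]$ is a compact interval.

### 1.2. Previous results

The best results we know in the spaces $\mathcal B,\mathcal B^*$ are those of Arita and Ito [1]. They assume (H) with
$$\epsilon=Cr^{-\rho},\qquad |q_1|\le Cr^{-(1+\rho)/2},\qquad 0<\rho\le1.$$
They prove that $(H-\lambda)\phi=0$ has no nonzero solution in $\mathcal B_0^*$ for $\lambda\in I$ (Rellich's theorem), and that $R(z):\mathcal B\to\mathcal B^*$ is uniformly bounded for $\operatorname{Re}z\in I$. Under further conditions, including the massless assumption $q_0-\tilde q_0=O(r^{-\rho})$, they prove Sommerfeld uniqueness and radiation bounds with weight exponent $\kappa<\rho/2$.

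Earlier, Vogelsang [2] treated solutions in $\langle x\rangle^{1/2}L^2(\mathbb R^3)$. For absence of $L^2$ eigenfunctions see [3–6] and, recently, [7, 8]. Restrictions at the scale $r^{-1/2}$ also occur in the older $L^2$ literature; we know of no result deciding whether they are necessary. Limiting absorption and radiation estimates in other forms are in [9–11].

### 1.3. New results

**Condition (C).** One of the following holds.

- **(C1)** $q_1=\alpha\cdot A+O(r^{-1/2})$ for a real vector field $A$ with $x\cdot A=0$. The choice $A=0$ is allowed.
- **(C2)** $q_0+\tilde q_0$ is scalar (for example $q_0=V+m\beta$), and $\{J,q_1\}=O(r^{-1/2})$.

**Theorem 1.** *Assume (H).*

*(a) If $\lambda\in I$, $\phi\in\mathcal B_0^*$ and $(H-\lambda)\phi=0$, then $\phi\in L^2$. The eigenvalues in $I$ have finite total multiplicity.*

*(b) If (C) holds, every such $\phi$ is zero.*

*(c) If $I$ contains no eigenvalue, in particular under (C), then*
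$$\|R(z)\psi\|_{\mathcal B^*}+\|\nabla R(z)\psi\|_{\mathcal B^*}\le C\|\psi\|_{\mathcal B}\qquad(\operatorname{Re}z\in I,\ 0<|\operatorname{Im}z|\le1).$$

This contains Rellich's theorem and the resolvent bound of [1]. It also covers every bounded $C^1$ magnetic potential whose field $(B_{lj})$ is $O(r^{-1-\rho})$, $0<\rho<1$. Indeed, in the transversal gauge $rA_j(r\omega)=\sum_l\int_0^rs\,\omega_lB_{lj}(s\omega)\,ds$, so $x\cdot A=0$ and $|A|+r|\partial_rA|=O(r^{-\rho})$.

The exponent $1/2$ in (C) cannot be lowered, even if the full gradient of $q_1$ is short-range.

**Theorem 2.** *Let $d=3$ and $n=4$, with the usual Dirac matrices. Let $m\ge0$, $|\lambda|>m$, $s>0$, and*
$$0<2\rho<a,\qquad a+\rho<\tfrac12 .$$
*There is a smooth Hermitian $q_1$ with*
$$|q_1|\le C\langle x\rangle^{-a},\qquad|\nabla q_1|\le C\langle x\rangle^{-1-\rho},$$
*such that $\lambda$ is an eigenvalue of $D+m\beta+q_1$, with an eigenfunction satisfying $|\phi|\le e^{-(s+o(1))r}$.*

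Thus the analogue of the Kato–Agmon–Simon theorem is false for Hermitian long-range Dirac potentials.

For the third result let $q_0=V+m\beta$ with real functions $V,m$. (If $m=0$, no $\beta$ is needed.) For $\lambda\in I$ and $r\ge R$, with $R$ large, put
$$w=\lambda-V,\qquad k=\operatorname{sgn}(w)\sqrt{w^2-m^2},\qquad\pi_\pm=\frac{w-m\beta\pm kJ}{2w}.$$
The $\pi_\pm$ are orthogonal projections, equal to $\frac12(1\pm J)$ if $m=0$. We extend them by zero to $r<R$.

If $\epsilon=Cr^{-\rho}$, integration along rays gives $q_1=O(r^{-\rho})$. Fix any splitting
$$q_1=\alpha\cdot A+q_3,\qquad x\cdot A=0,\qquad|q_3|+r|\partial_rq_3|\le Cr^{-\rho'},\qquad\rho\le\rho'\le2\rho .$$
One can always take $A=0$ and $\rho'=\rho$. For electromagnetic potentials one can take $q_3=0$ and $\rho'=2\rho$.

**Theorem 3.** *Assume (H) with $q_0=V+m\beta$ and $\epsilon=Cr^{-\rho}$, $0<\rho\le1$. Suppose $I$ contains no eigenvalue, as is the case under (C). Let $0<\kappa<\rho'/2$. For $\lambda\in I$, $0<\pm\Gamma\le1$ and $\phi=R(\lambda+i\Gamma)\psi$,*
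$$\|r^{\kappa-\frac12}\pi_\mp\phi\|_{L^2(r>R)}+\|r^{\kappa-\frac12}(\nabla\mp ik\omega)\phi\|_{L^2(r>R)}\le C\|\langle x\rangle^{\kappa+\frac12}\psi\|_{L^2}.\tag{1}$$
*For every $\psi\in\mathcal B$ the limits $R(\lambda\pm i0)\psi$ exist in $L^2_{\rm loc}$, lie in $\mathcal B^*$ and satisfy (1). Moreover, $R(\lambda\pm i0)\psi$ is the only $\phi\in L^2_{\rm loc}$ with*
$$(H-\lambda)\phi=\psi,\qquad\pi_\mp\phi\in\mathcal B_0^*.$$

Compared with [1], the mass is arbitrary, $q_1$ need not decay like $r^{-1/2}$, and uniqueness needs no growth assumption. For electromagnetic potentials the range is $\kappa<\rho$ instead of $\kappa<\rho/2$. The massless radiation theorem of [1] also allows certain $q_0$ not of the form $V+m\beta$; Theorem 3 does not address those.

Our weighted identities and the contradiction argument for Theorem 1(c) follow the tradition of [12, 1]. The exponential weights follow Froese and Herbst [13]. Switching between modes, used for Theorem 2, goes back to Pliś [14] and Meshkov [15]; see [16] for Dirac operators. The main new ingredients are the endpoint Carleman estimate of §4.2, and the nearly nilpotent potential and Hermitian gluing of §5.

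## 2. Identities in polar coordinates

Replacing $H$ by $-H$ if necessary, assume $I\subset(m_+,\infty)$. We may assume $\epsilon\ge1/r$. Constants are uniform in $z=\lambda+i\Gamma$ with $\lambda\in I$ and $|\Gamma|\le1$. A prime denotes $\partial_r$. Set
$$W_0=\lambda-q_0,\qquad T=W_0^{-1},\qquad W=W_0-q_1,\qquad P=D-W .$$
We work where $r$ is so large that $W_0,W,(rW)'\ge c>0$. Identities are proved for smooth functions with compact support in this region, and the resulting estimates are extended to $H^1$ by density. Distributional solutions lie in $H^1_{\rm loc}$ by ellipticity.

Identify $\phi$ with $u(r)=r^{(d-1)/2}\phi(r\,\cdot)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(S^{d-1};\mathbb C^n)$, and the inner product is antilinear in the first entry. Integrals are with respect to $dr$ unless indicated. Then
$$D=-iJ\partial_r+E,\qquad E=S/r,\qquad S=-i\alpha\cdot\nabla_S+\tfrac{i(d-1)}2J,$$
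where $\nabla_S$ is the spherical gradient. The operator $S$ is elliptic and symmetric, and it anticommutes with $J$.

Put $\|u\|_1^2=\|u\|^2+\|u'\|^2+\|Eu\|^2$ and $\|u\|_T^2=\langle u,Tu\rangle$. From $\|\nabla\phi\|_{L^2}=\|D\phi\|_{L^2}$ we get, for radial weights with $|\varrho'|\le\varrho$,
$$\int\varrho^2\|u\|_1^2\le C\int\varrho^2(\|u\|^2+\|Du\|^2),\qquad\|\nabla\phi\|_{\mathcal B^*}\le C(\|\phi\|_{\mathcal B^*}+\|D\phi\|_{\mathcal B^*}).\tag{2}$$

Let $g=Pu$ and $h=(D-W_0)u=g-q_1u$. Then
$$u'=iJ\big((W-E)u+g\big)=iJ\big((W_0-E)u+h\big).\tag{3}$$
Since $\operatorname{Re}\langle u',iJu'\rangle=0$, the function $F=\langle u,(W-E)u\rangle$ satisfies
$$F'=\langle u,W'u\rangle+r^{-1}\langle u,Eu\rangle-2\operatorname{Re}\langle u',g\rangle .\tag{4}$$
Integrating $(\Theta F)'$ for a real weight $\Theta(r)$ gives
$$\int\Big(\Theta'\langle u,Wu\rangle+(\Theta/r-\Theta')\langle u,Eu\rangle\Big)=\int\Theta\big(2\operatorname{Re}\langle u',g\rangle-\langle u,W'u\rangle\big).\tag{5}$$

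**Lemma 4.** *Let $X$ be bounded, Hermitian and isotropic, with $|\nabla X|\le C\epsilon/r$. Put $L_X=iJXS$. Then $L_X-L_X^*=O(\epsilon)$ in operator norm. For real $\gamma(r)$,*
$$\Big|\int\gamma\operatorname{Re}\langle u',L_Xu\rangle\Big|\le C\int\big(r|\gamma'|\,\|Eu\|+\epsilon|\gamma|\,\|u\|_1\big)\|u\|.\tag{6}$$
*For $\gamma\ge0$,*
$$\Big|\int\gamma\big(\langle u,Eu\rangle-\|Eu\|_T^2\big)\Big|\le C\int\Big(\gamma\|h\|\|Eu\|+\big(|\gamma'|+\tfrac\gamma r\big)\|u\|\|Eu\|+\tfrac{\epsilon\gamma}r\|u\|\|u\|_1\Big).\tag{7}$$

*Proof.* We have $SX=\tilde XS+O(\epsilon)$. Hence $L_X^*=-iSXJ=i\tilde XJS+O(\epsilon)=L_X+O(\epsilon)$. It follows that
$$\langle u,L_Xu\rangle'=2\operatorname{Re}\langle u',L_Xu\rangle+O(\epsilon\|u\|\|u\|_1).$$
Integration by parts gives (6). Next, $u=T(-iJu'+Eu-h)$ yields
$$\langle u,Eu\rangle=r^{-1}\operatorname{Re}\langle u',L_Tu\rangle+\|Eu\|_T^2-\operatorname{Re}\langle h,TEu\rangle .$$
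Applying (6) with the weight $\gamma/r$ gives (7). ∎

We use two smooth radial cutoffs. The function $\eta$ equals $0$ for $r\le R$ and $1$ for $r\ge2R$. The function $\chi_\nu=\chi(r/2^\nu)$ equals $1$ for $r\le2^\nu$ and $0$ for $r\ge2^{\nu+1}$.

## 3. Proof of Theorem 1(a) and (c)

For $N\ge1$ let $\Theta_N=r/(1+r/N)$, so that $\Theta_N'=(1+r/N)^{-2}$. The function $\gamma=\Theta_N/r-\Theta_N'$ satisfies $0\le\gamma\le\Theta_N/r$ and $|\gamma'|\le3\Theta_N/r^2$.

Insert (7) into (5). We have $\|h\|\le\|g\|+\epsilon^{1/2}\|u\|$, and the positive term $\gamma\|Eu\|_T^2$ absorbs $C\gamma\epsilon^{1/2}\|u\|\|Eu\|$ at the cost of $C\gamma\epsilon\|u\|^2$. Therefore
$$\int\Theta_N'\|u\|^2\le C\int\Theta_N\Big(\frac\epsilon r\|u\|_1^2+\|g\|\|u\|_1\Big).$$
Put $f=(H-z)u$. Then $g=f-q_2u+i\Gamma u$ and $\|f\|\le C\|u\|_1$. Using (2) we obtain
$$I_N:=\int\Theta_N'\|u\|_1^2\le C\int\Theta_N\Big(\frac\epsilon r\|u\|_1^2+\|f\|\|u\|_1+|\Gamma|\|u\|_1^2\Big).\tag{8}$$
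Self-adjointness of $H$ and (2) also give
$$|\Gamma|\int\|u\|_1^2\le C\int\|f\|\|u\|_1.\tag{9}$$
Both estimates extend to all $u\in H^1$ vanishing for $r\le R$.

For $M\ge1$ put $r_M=\min(r,M)$ and
$$X_M=\sup_{N\ge1}\min(1,M/N)\,I_N<\infty.$$
Then
$$\min(1,M/N)\Theta_N\le r_M,\qquad\int_{2^\nu}^{2^{\nu+1}}\frac{r_M}r\|u\|_1^2\le9X_M,$$
where the second bound comes from $N=2^\nu$. If $\Gamma=0$ or $M=1$, dyadic summation in (8) and (9) gives
$$X_M\le CX_M\sum_{2^{\nu+1}>R}\epsilon(2^\nu)+CX_M^{1/2}\|r_M^{1/2}f\|_{\mathcal B}.$$
For large $R$, independent of $M$, the first term is absorbed. Hence
$$X_M^{1/2}\le C\|r_M^{1/2}f\|_{\mathcal B}\qquad\text{if }\Gamma=0\text{ or }M=1.\tag{10}$$

**Proof of (a).** Apply (10) to $\eta\chi_\nu\phi$, and use $I_M\le X_M$. The derivative of $\chi_\nu$ contributes $O(M^{1/2}2^{-\nu/2}\|F_\nu\phi\|_{L^2})$, which tends to zero as $\nu\to\infty$. Letting then $M\to\infty$, we obtain
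$$\|\phi\|_{L^2}\le C\|\phi\|_{L^2(r<2R)} .$$
An infinite orthonormal sequence of eigenfunctions with eigenvalues in $I$ would be bounded in $H^1$ and weakly null. It would tend to zero in $L^2_{\rm loc}$, contradicting this inequality.

**Proof of (c).** By (2) it suffices to bound $R(z)\psi$. Suppose that $\phi_j=R(z_j)\psi_j$ satisfies $\|\phi_j\|_{\mathcal B^*}=1$ and $\|\psi_j\|_{\mathcal B}\to0$. Then $|\Gamma_j|\|\phi_j\|_{H^1}^2\to0$, and in particular $\Gamma_j\to0$. Along a subsequence, $z_j\to\lambda\in I$ and $\phi_j\to\phi$ in $L^2_{\rm loc}$, with $(H-\lambda)\phi=0$.

Estimate (10) for $\eta\phi_j$, with $M=1$, gives $1\le C(\|\psi_j\|_{\mathcal B}+\|\phi_j\|_{L^2(r<2R)})$. Thus $\phi\ne0$. Now divide (8) for $\eta\phi_j$ by $N\ge2R$ and let $j\to\infty$:
$$N^{-1}\|\phi\|^2_{L^2(N<r<2N)}\le C\sum_{2^{\nu+1}>R}\min(1,2^\nu/N)\,\epsilon(2^\nu)+\frac CN .$$
The right side tends to zero as $N\to\infty$, so $\phi\in\mathcal B_0^*$. By (a), $\lambda$ is an eigenvalue, a contradiction. ∎

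## 4. Proof of Theorem 1(b)

Under (C1) put $U=W_0^{-1}$. Under (C2) put $U=w^{-1}$, where $w=\lambda-\frac12(q_0+\tilde q_0)$. In both cases $U\ge c$, and $U$ satisfies the hypotheses of Lemma 4. Define
$$B=iJ(UW-1)=B_1+iB_2,\qquad B_1,B_2\text{ Hermitian}.$$
Then $|B|+r|B'|\le C$. We claim that, for large $r$ and all $\sigma\ge0$,
$$|B_2|\le Cr^{-1/2},\qquad W+\sigma B_1+\sigma^2\tilde U\ge c(1+\sigma^2).\tag{11}$$

Under (C1), $B=-iJUq_1=o(1)$, which gives the second bound. The first follows from
$$JU(\alpha\cdot A)+(\alpha\cdot A)UJ=\tilde U\{J,\alpha\cdot A\}=0.$$

Under (C2), the matrix $M=\frac12(q_0-\tilde q_0)$ anticommutes with $J$, and $B=-iJ(M+q_1)/w$. So $B-B^*=-i\{J,q_1\}/w$, which gives the first bound. Since $W_0=w-M$ and $\tilde W_0=w+M$ are both at least $c$, we have $w-|M|\ge c$. Up to $o(1+\sigma)$, the matrix in (11) equals
$$w(1+\sigma^2/w^2)-(1+i\sigma J/w)M\ \ge\ (w-|M|)(1+\sigma^2/w^2).$$
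This proves (11).

Let $\phi$ be as in the theorem. By (a), $\phi\in L^2$. For a radial function $\varphi$ with $\varphi'=\sigma$ we have $e^\varphi He^{-\varphi}=H+i\sigma J$.

### 4.1. Exponential decay

Take $\varphi=2\sigma_0\Theta_N$ with $0<\sigma_0\le1$. Then $0\le\sigma\le2\sigma_0$ and $r|\sigma'|\le2\sigma$. For a test function $v$ put $f=(P+i\sigma J)v$. Identity (5) with $\Theta=r$ reads
$$\int\langle v,(rW)'v\rangle+2\int r\sigma\operatorname{Re}\langle v',iJv\rangle=2\int r\operatorname{Re}\langle v',f\rangle .\tag{12}$$
Applying $iJU$ to the definition of $f$ gives
$$iJv=\tilde Uv'+r^{-1}L_Uv-(B_1+\sigma\tilde U)v-iB_2v-iJUf .$$
Substitute this into the second integral of (12). The terms contribute as follows.

- The first contributes at least $c\int r\sigma\|v'\|^2$.
- The second contributes $O(\sigma_0)\int\|v\|_1^2$, by (6).
- The third contributes $O(\sigma_0)\int\|v\|^2$, by integration by parts.
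- The fourth is bounded by $C\int r^{1/2}\sigma\|v'\|\|v\|\le c\int r\sigma\|v'\|^2+C\sigma_0\int\|v\|^2$.
- The last is bounded by $C\int r\|v'\|\|f\|$.

Together with (2), this gives
$$\int\|v\|_1^2\le C\sigma_0\int\|v\|_1^2+C\int\big(r\|v\|_1\|f\|+\|f\|^2\big).$$
Fix $\sigma_0$ small. Since $rq_2\to0$, for $v$ supported far enough out we get, uniformly in $N$,
$$\|v\|_{L^2}\le C\|r(H-\lambda+i\sigma J)v\|_{L^2}.$$
Take $v=e^\varphi\eta\chi_\nu\phi$. The functions $e^\varphi$ and $r\chi_\nu'$ are bounded uniformly in $\nu$, so the term with $\chi_\nu'$ vanishes as $\nu\to\infty$. Letting $N\to\infty$ gives
$$e^{2\sigma_0r}\phi\in L^2.\tag{13}$$

### 4.2. The endpoint Carleman estimate

**Proposition 5.** *Given $\sigma_0>0$, there are $\delta\in(0,1)$, $R_1$ and $C$ with the following property. If $\sigma$ is smooth on $[1,\infty)$, $\sigma\ge\sigma_0$ and $r|\sigma'|\le\delta\sigma$, then*
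$$\|\sigma^{1/2}v\|_{L^2}\le C\|r^{1/2}(H-\lambda+i\sigma J)v\|_{L^2}\qquad\text{for }v\in C_c^\infty(\{r>R_1\}).$$

*Proof.* Use $t=\log r$, and put
$$Q=r(H-\lambda+i\sigma J)=-iJ\partial_t+S+r(i\sigma J-W)+rq_2 .$$
Constants may depend on $\sigma_0$, but not on the parameter $\Lambda$ introduced next.

*Step 1: freezing coefficients.* Fix $\Lambda\ge1$. For large $R$ put
$$\sigma_R=\sigma(R),\qquad\hbar=(R\sigma_R)^{-1/2},\qquad r=Re^{\hbar s}.$$
On $0\le s\le\Lambda$ we have $\sigma/\sigma_R=1+O(\delta\hbar\Lambda)$ and $W=W(R)+O(\epsilon(R)\hbar\Lambda)$. Since $\hbar R=(\hbar\sigma_R)^{-1}$,
$$\hbar Q=-iJ\partial_s+\hbar S-(\hbar^{-1}+s)\big(W(R)/\sigma_R-iJ\big)+O(\delta\Lambda)+o(1).$$
The errors are multiplication operators. The term $o(1)$ tends to zero as $R\to\infty$ with $\Lambda$ fixed, uniformly in $\sigma$.

From now on evaluate $U,W,B$ at $r=R$. The matrix $\mathcal N=\sigma_R^{-1}+iJU$ is bounded, and
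$$\mathcal N(W/\sigma_R-iJ)=G+iB_2/\sigma_R,\qquad G=\tilde U+B_1/\sigma_R+W/\sigma_R^2 .$$
By (11), $c\le G\le C$. Thus
$$\mathcal N\hbar Q=Q_0+O(\delta\Lambda)+o(1),\qquad Q_0=(J/\sigma_R+i\tilde U)(-i\partial_s)-sG+K,\tag{14}$$
where
$$K=\hbar(S/\sigma_R+L_U)-\hbar^{-1}(G+iB_2/\sigma_R).$$
The operator $K$ is independent of $s$, and $|\operatorname{Im}\langle y,Ky\rangle|\le C\|y\|^2$. This follows from Lemma 4 and from
$$\hbar^{-1}|B_2|/\sigma_R\le C\sigma_0^{-1/2},$$
which is where the exponent $1/2$ enters.

*Step 2: the model operator.* Take the Fourier transform in $s$, with dual variable $\xi$. Put $y(\xi)=\langle\hat v,G\hat v\rangle$ and $b(\xi)=\|\hat v\|\|\widehat{Q_0v}\|$. Multiplication by $s$ becomes $i\partial_\xi$, so
$$\operatorname{Im}\langle\hat v,\widehat{Q_0v}\rangle=\xi\langle\hat v,\tilde U\hat v\rangle-\tfrac12\partial_\xi y+\operatorname{Im}\langle\hat v,K\hat v\rangle .$$
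Hence $\operatorname{sgn}(\xi)\,\partial_\xi y\ge(c|\xi|-C)y-2b$. Integrating from infinity, we get for $\xi\ge0$
$$y(\xi)\le2\int_\xi^\infty e^{-\frac c2(\zeta-\xi)^2+C(\zeta-\xi)}\,b(\zeta)\,d\zeta,$$
and symmetrically for $\xi\le0$. The kernel is integrable, so $\int y\,d\xi\le C\int b\,d\xi$. By Plancherel, $\|v\|_{L^2(ds)}\le C\|Q_0v\|_{L^2(ds)}$.

If $\delta\Lambda$ is small and $R$ is large, (14) therefore gives
$$\hbar^{-1}\|v\|_{L^2(dt)}\le C_1\|Qv\|_{L^2(dt)}\qquad\text{for }v\text{ supported in }0\le s\le\Lambda,\tag{15}$$
with $C_1$ independent of $\Lambda$.

*Step 3: summation.* Let $\zeta(t)$ be a primitive of $(r\sigma)^{1/2}$. Choose a smooth $\theta$ supported in $[0,2]$ with $\sum_{j\in\mathbb Z}\theta(\cdot-j)^2=1$, and put $\theta_j=\theta(2\zeta/\Lambda-j)$.

Suppose the support of $\theta_j$ meets $r>R_1$, and let $R$ be its left endpoint. For $R_1$ large, $R\ge R_1/2$. As $r\sigma$ is nondecreasing, the support lies in $0\le s\le\Lambda$, and $r\sigma\le2\hbar^{-2}$ there. Also $\sum_j|\partial_t\theta_j|^2\le C\Lambda^{-2}r\sigma$. Apply (15) to each $\theta_jv$ and sum:
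$$\int r\sigma\|v\|^2dt\le C\int\|Qv\|^2dt+C\Lambda^{-2}\int r\sigma\|v\|^2dt .$$
Choose first $\Lambda$ large, then $\delta$ small, then $R_1$ large. Since $dt=dr/r$, this is the assertion. ∎

### 4.3. Conclusion

For every $\tau>0$, the derivative of $\varphi=\sigma_0r+\tau r^{1-\delta}$ is admissible in Proposition 5. Take $v=e^\varphi\eta\chi_\nu\phi$ with $R>R_1$, and let $\nu\to\infty$ using (13). We obtain
$$\|e^\varphi\eta\phi\|_{L^2}\le Ce^{\varphi(2R)},$$
with $C$ independent of $\tau$. Letting $\tau\to\infty$ shows that $\phi=0$ for $r>2R$.

Finally put $v=e^{\tau x_1^2/2}\phi$. The operator $K_1=\sum_{j\ge2}\alpha_1\alpha_j\partial_j$ is symmetric and commutes with $\partial_1$. Hence
$$\|\lambda-q\|_\infty^2\|v\|_{L^2}^2\ge\|e^{\tau x_1^2/2}D\phi\|_{L^2}^2=\|(\partial_1+K_1-\tau x_1)v\|^2_{L^2}\ge\tau\|v\|_{L^2}^2 .$$
Taking $\tau$ large gives $\phi=0$. ∎

## 5. Proof of Theorem 2

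The notation of this section is independent of §§2–4. We first build a rotationally symmetric potential under which a suitable angular mode repeatedly overtakes its predecessor. We then switch from each mode to the next by a rapidly decaying Hermitian correction.

### 5.1. Separation of variables

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $\sigma_r=\sigma\cdot\omega$. Up to unitary equivalence, $\alpha_l=\sigma_2\otimes\sigma_l$ and $\beta=\sigma_3\otimes1$. Put
$$\iota=i\sigma_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\mathsf e=\iota(\lambda-m\sigma_3).$$
The matrix $\mathsf e$ is real and traceless, and $\mathsf e^2=-(\lambda^2-m^2)$.

The spin–orbit operator $K=1-i\sigma\cdot(x\times\nabla)$ is self-adjoint on the sphere and anticommutes with $\sigma_r$. It satisfies
$$\sigma\cdot\nabla(r^{-1}v)=r^{-1}\sigma_r(\partial_r-K/r)v.$$
For $\ell\ge1$ let $P_\ell$ be the Legendre polynomial, and let $\Omega_\ell$ be the restriction to $S^2$ of $\sigma\cdot\nabla(r^\ell P_\ell(\omega_3))\binom10$. This polynomial is homogeneous of degree $\ell-1$ and is annihilated by $\sigma\cdot\nabla$. So $K\Omega_\ell=\ell\Omega_\ell$, and all the spinors $\Omega_\ell,\sigma_r\Omega_\ell$ are mutually orthogonal. Each $C^N$ norm of $\Omega_\ell$ grows at most polynomially in $\ell$. Moreover,
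$$|\Omega_\ell|^2=\ell^2P_\ell(\omega_3)^2+(1-\omega_3^2)P_\ell'(\omega_3)^2\ge\tfrac12 .\tag{16}$$
Indeed, Sonin's function $\ell(\ell+1)P_\ell(c)^2+(1-c^2)P_\ell'(c)^2$ has derivative $2cP_\ell'(c)^2$, so it is minimal at $c=0$. There it is at least $1$, because $|P_\ell(0)|\ge1/\ell$ for even $\ell$ and $|P_\ell'(0)|\ge1$ for odd $\ell$.

For real traceless $2\times2$ matrices $\mathsf B(r),\mathsf C(r)$, the potential
$$q_{\rm rad}=\iota\mathsf B\otimes\sigma_r+\iota\mathsf C\otimes1$$
is Hermitian. Consider
$$\phi=r^{-1}(f\otimes\Omega_\ell+g\otimes\sigma_r\Omega_\ell),\qquad f(r),g(r)\in\mathbb R^2.\tag{17}$$
The equation $(D+m\beta+q_{\rm rad}-\lambda)\phi=0$ becomes
$$f'=(\ell/r+\mathsf B)f+(\mathsf e+\mathsf C)g,\qquad g'=(-\ell/r+\mathsf B)g+(\mathsf e+\mathsf C)f.\tag{18}$$
Decomposing $\Omega_\ell$ into eigenvectors of $\sigma_r$ and using (16), we get
$$r^2|\phi|^2\ge\tfrac12\min_\pm|f\pm g|^2.\tag{19}$$

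### 5.2. The potential at large radii

Put $\mu=(s^2+\lambda^2-m^2)^{1/2}$ and $\mathsf n=\mathsf e/(\mu+s)$. Then $\mathsf n^2=-\vartheta$, where $\vartheta=(\mu-s)/(\mu+s)\in(0,1)$. The map
$$\mathcal L(\mathsf B)=(\mathsf B+\mathsf n\mathsf B\mathsf n)/(1-\vartheta)$$
preserves real traceless matrices. It is invertible on them, because the square of $\mathsf B\mapsto\mathsf n\mathsf B\mathsf n$ is $\vartheta^2$ times the identity.

Set
$$b=a+\rho,\qquad t=r^b,\qquad\gamma=\frac{\mu^2}{sb},\qquad w(t)=\gamma(2-\sin\pi t).$$
For large $r$ take $\mathsf C=0$ and define $\mathsf B$ by
$$\mathcal L(\mathsf B)=\begin{pmatrix}0&r^{-a}\\ r^{-a-2\rho}w(t)^2&0\end{pmatrix}.\tag{20}$$
Then $q_{\rm rad}=O(r^{-a})$ and $\nabla q_{\rm rad}=O(r^{-1-\rho})$, and all higher derivatives are bounded. The eigenvalues of (20) are $\pm w/t$. Because the matrix is nearly nilpotent, their derivatives are of the larger order $1/r$.

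**Lemma 6.** *For large integers $j$ let $\ell_j=\lfloor\mu(j+2(-1)^j)^{1/b}\rfloor$. On the shell $|t-j|\le1$ there are a solution $\phi_j$ of the form (17) with $\ell=\ell_j$ and a positive function $A_j(r)$ such that, for every multi-index $\nu$,*
$$|\phi_j|\ge cr^{-1}A_j,\qquad|\partial^\nu\phi_j|\le C_\nu r^{C_\nu}A_j,\tag{21}$$
$$(\log A_j)'=-s+\frac\gamma t\big(\theta-\sin\pi\theta+o(1)\big),\qquad\theta=t-j.\tag{22}$$
*The constants are independent of $j$, and $o(1)\to0$ uniformly as $j\to\infty$.*

*Proof.* On the shell,
$$\frac{\ell_j}r-\mu=\frac\mu{bt}\big(2(-1)^j-\theta+o(1)\big).\tag{23}$$
Substitute $f=\xi-\mathsf ny$ and $g=\mathsf n\xi+y$. This transforms $\begin{pmatrix}\mu&\mathsf e\\\mathsf e&-\mu\end{pmatrix}$ into $\operatorname{diag}(s,-s)$. The lower right blocks of the transforms of $\operatorname{diag}(1,-1)$ and $\operatorname{diag}(\mathsf B,\mathsf B)$ are $-\mu/s$ and $\mathcal L(\mathsf B)$. With
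$$p_j=-s-\frac\mu s\Big(\frac{\ell_j}r-\mu\Big),\qquad\varepsilon=j^{-a/b}\asymp r^{-a},$$
system (18) becomes
$$\xi'=s\xi+O(\varepsilon)(|\xi|+|y|),\qquad y'=\big(p_j+\mathcal L(\mathsf B)\big)y+O(\varepsilon)|\xi| .$$

Consider the two-dimensional space of real solutions with $\xi=0$ at the right endpoint. Fix $C_1$ large and then take $j$ large. At a point where $|\xi|=C_1\varepsilon|y|\ne0$,
$$\big(\log(|\xi|/|y|)\big)'\ge2s-O(1/C_1)-O(\varepsilon)>0 .$$
Hence all these solutions satisfy $|\xi|\le C_1\varepsilon|y|$ throughout the shell.

Now write $y=\big(y_++y_-,\ r^{-\rho}w\,(y_+-y_-)\big)$, which diagonalizes (20). Then
$$y_\pm'=(p_j\pm w/t)y_\pm+O(r^{\rho-2a}+r^{b-1})(|y_+|+|y_-|).$$
The error coefficient is $o(1/t)$, since $a>2\rho$ and $b<1/2$. So $|y_+/y_-|$ has positive derivative wherever it equals $2$ or $1/2$.

For even $j$, choose a nonzero solution in our space with $y_-=0$ at the left endpoint. Then $|y_-|\le|y_+|/2$ throughout, and we put $A_j=|y_+|$. For odd $j$, choose one with $y_+=0$ at the right endpoint. Then $|y_+|\le|y_-|/2$ throughout, and we put $A_j=|y_-|$.

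In both cases $|y|\asymp A_j$ and
$$(\log A_j)'=p_j+(-1)^jw/t+o(1/t).$$
With (23) this gives (22). Also $f\pm g=(\pm1-\mathsf n)y+O(\varepsilon|y|)$, and $\pm1-\mathsf n$ is invertible. So (19) gives the lower bound in (21). The upper bounds follow by differentiating (18) and using the polynomial bounds on $\Omega_\ell$. ∎

Rescale the solutions successively so that $A_j=A_{j+1}$ at $t=j+\frac12$. For $\frac14\le\theta=t-j\le\frac34$ and large $j$, (22) gives
$$\big(\log(A_{j+1}/A_j)\big)'=\frac\gamma t\big(2\sin\pi\theta-1+o(1)\big)\ge\frac ct .$$
A $t$-interval of length $1/8$ has $r$-length comparable to $r^{1-b}$. Therefore
$$\frac{A_{j+1}}{A_j}\le e^{-cr^{1-2b}}\quad\text{for }\tfrac14\le\theta\le\tfrac38,\qquad\frac{A_j}{A_{j+1}}\le e^{-cr^{1-2b}}\quad\text{for }\tfrac58\le\theta\le\tfrac34.\tag{24}$$
Define $\phi=\phi_j$ for $|\theta|\le\frac14$ and $\phi=\phi_j+\phi_{j+1}$ for $\frac38\le\theta\le\frac58$. These are exact solutions. We must interpolate on the shells in (24).

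### 5.3. Hermitian gluing

The current $\mathcal J(\phi)=(\phi^*\alpha_l\phi)_{l=1}^3$ satisfies
$$\operatorname{div}\mathcal J(\phi)=-2\operatorname{Im}(\phi^*D\phi).\tag{25}$$
To obtain a Hermitian potential, we must keep the current divergence free.

On a shell in (24), let $\phi_L$ be the large solution, $A$ its amplitude, and $\phi_S$ the small solution. Write $F=O_\infty(A^l)$ if every derivative of $F$, including $F$ itself, is $O(r^{-N}A^l)$ for every $N$, uniformly in $j$. By (21) and (24), $\phi_S=O_\infty(A)$.

Let $\chi$ be a fixed smooth function of $t-j$ which equals $0$ near the boundary where we need $\phi_L$, and $1$ near the other boundary. Put
$$\Phi=\phi_L+\chi\phi_S,\qquad Y=\mathcal J(\phi_L+\phi_S)-\mathcal J(\phi_L)=O_\infty(A^2).$$
Then $|\Phi|\ge cA/r$, and $\operatorname{div}Y=0$ by (25).

The flux of $Y$ through each sphere is zero. The cross terms vanish by orthogonality, since $\ell_j\ne\ell_{j+1}$. The flux of a single mode (17) is a multiple of $f^T\sigma_2g+g^T\sigma_2f=0$. We can therefore let $\Psi$ be the mean-zero solution of $\Delta_S\Psi=\omega\cdot Y$ on each sphere. Elliptic estimates on $S^2$ give $\Psi=O_\infty(A^2)$. The field
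$$\mathcal J_*=\mathcal J(\phi_L)+\chi Y-r(\partial_r\chi)\nabla_S\Psi$$
is divergence free. The field $\zeta=(\mathcal J_*-\mathcal J(\Phi))/|\Phi|^2$ is $O_\infty(1)$ and vanishes near both boundaries.

Put $v=\mathcal J(\Phi)/|\Phi|^2$, so that $|v|\le1$. For $X\in\mathbb R^3$ the anticommutation relations give
$$\mathcal J\big((1+\alpha\cdot X)\Phi\big)=\mathcal J(\Phi)+|\Phi|^2\big(2X+2(X\cdot v)X-|X|^2v\big).$$
By the implicit function theorem, uniformly in $|v|\le1$, the equation
$$2X+2(X\cdot v)X-|X|^2v=\zeta$$
has a smooth solution $X(\zeta,v)$ for small $\zeta$, with $X(0,v)=0$. For large $j$, define $\phi=(1+\alpha\cdot X)\Phi$ on the shell. Then $\mathcal J(\phi)=\mathcal J_*$, $\phi-\phi_L=O_\infty(A)$, and $\phi=\Phi$ near the boundaries.

The residual $h=-(D+m\beta+q_{\rm rad}-\lambda)\phi$ is $O_\infty(A)$ and vanishes near the boundaries. By (25), $\phi^*h$ is real. Hence
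$$q_{\rm corr}=\frac{h\phi^*+\phi h^*}{|\phi|^2}-\frac{(\phi^*h)\,\phi\phi^*}{|\phi|^4}$$
is Hermitian, is $O_\infty(1)$, and satisfies $q_{\rm corr}\phi=h$. Do this on all shells with $j\ge j_0$, for a large $j_0$, and put $q_{\rm corr}=0$ elsewhere. This is a Schwartz function.

### 5.4. The interior

It remains to fill the ball $t\le j_0$. Take $\ell=\ell_{j_0}$. In terms of $f_\pm=f\pm g$, system (18) reads
$$f_\pm'=(\ell/r)f_\mp+\mathsf B_\pm f_\pm,\qquad\mathsf B_\pm=\mathsf B\pm(\mathsf e+\mathsf C).$$
The traceless matrices $\mathsf B_\pm$ can be prescribed independently.

Near $r=0$ take $\mathsf B=\mathsf C=0$ and the power series solution
$$f=\sum_{l\ge0}f_lr^{\ell+2l},\qquad g=\sum_{l\ge0}g_lr^{\ell+2l+1},$$
where $f_0\in\mathbb R^2\setminus\{0\}$, $(2\ell+2l+1)g_l=\mathsf ef_l$ and $2(l+1)f_{l+1}=\mathsf eg_l$. The corresponding $\phi$ is smooth at the origin, and $f_\pm\ne0$ for small $r>0$.

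Since $\mathbb R^2\setminus\{0\}$ is connected, we can join these $f_\pm$ smoothly, without zeros, to those of $\phi_{j_0}$ near $t=j_0$. For $y\ne0$, the map $\mathsf M\mapsto\mathsf My$ from real traceless matrices to $\mathbb R^2$ is onto. So the equations can be solved locally and smoothly for $\mathsf B_\pm$. They are affine in $\mathsf B_\pm$, so a partition of unity gives smooth solutions agreeing with the prescribed ones near both ends.

The potential $q_1=q_{\rm rad}+q_{\rm corr}$ satisfies the required bounds, and $(D+m\beta+q_1-\lambda)\phi=0$ on $\mathbb R^3$. The function equal to $A_j$ on $|t-j|\le\frac12$ is continuous and has logarithmic derivative $-s+o(1)$. It bounds $|\phi|$ up to a power of $r$. Hence $|\phi|\le e^{-(s+o(1))r}$. ∎

## 6. Proof of Theorem 3

We return to the notation of §2. We treat $\Gamma>0$; for $\Gamma<0$ replace $k$ by $-k$, and $\Gamma$ by $|\Gamma|$ in the error terms. Put $\pi=\pi_-$ and
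$$Y=W_0-kJ=2w\pi\ge0 .$$

Call a Hermitian matrix $X$ *null* if $(1-\pi)X(1-\pi)=0$. For a null matrix function,
$$|\langle u,Xu\rangle|\le C\sup_\omega|X|\,\|u\|\|Yu\|.$$
The matrix $Y'=2w'\pi+2w\pi'$ is null. So is every Hermitian matrix anticommuting with $m\beta+kJ$. This includes $i\beta J$, and $\alpha\cdot\xi$ for $\xi\perp x$.

For a test function $u$ put $f=(H-z)u$ and $f_1=f-q_2u$, so that $g=f_1+i\Gamma u$. Define
$$\mathcal R=\|Yu\|+\|Eu\|,\qquad\mathcal E=r^{-\rho}\|u\|_1+\Gamma\|u\|+r\|f\|,$$
$$\mathcal Z=\mathcal E(\mathcal E+\mathcal R)+(1+r\Gamma)r^{-\rho'}\|u\|^2 .$$
Then $\|h\|+r\|f_1\|+r^{-1}\|u\|_1\le C\mathcal E$. By (3),
$$u'-iku=iJ\big((Y-E)u+h\big).\tag{26}$$

**Step 1: a differential inequality.** Let
$$G=F-\langle u,kJu\rangle=\langle u,(Y-q_1-E)u\rangle.$$
By (3), (4) and $i[E,k]=r^{-1}\alpha\cdot\nabla_Sk$,
$$G'=r^{-1}\langle u,Eu\rangle+\langle u,(Y'-q_1'-r^{-1}\alpha\cdot\nabla_Sk)u\rangle-2\operatorname{Re}\langle u'-iku,f_1+i\Gamma u\rangle .$$
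The middle matrix is a null matrix of size $O(r^{-1-\rho})$, minus $q_3'$. In the last term use (26), and the fact that $J\beta$, $JE$ and $iJ$ are skew-symmetric. This gives
$$G'=r^{-1}\langle u,Eu\rangle+\Gamma\big\langle u,(2k-2wJ+\{J,q_1\})u\big\rangle+O(\mathcal Z/r).$$

When $m\ne0$, the matrix $k-wJ$ has no sign. We correct it using
$$Z=\langle u,-i(m/k)\beta Ju\rangle.$$
By (3) and $\{E,(m/k)\beta\}=O(r^{-1-\rho})$,
$$Z'=\big\langle u,\tfrac mk\big(2w\beta-2m-\{\beta,q_1\}\big)u\big\rangle+O(\|u\|\mathcal E/r).$$
Now
$$2k-2wJ-\tfrac mk(2w\beta-2m)=\tfrac{2w}kY\ge0 .$$
Also $\alpha\cdot A$ anticommutes with $J$ and $\beta$, so only $q_3$ contributes to the anticommutators. Therefore
$$(G-\Gamma Z)'\ge r^{-1}\langle u,Eu\rangle-C\mathcal Z/r.\tag{27}$$

**Step 2: an algebraic identity.** Since $k^2\tilde T=W_0$, we have $YTY=2Y$. Also $TY=1-kTJ$. Hence
$$\|(Y-E)u\|_T^2=2\langle u,(Y-E)u\rangle+\|Eu\|_T^2+\tfrac2r\operatorname{Im}\langle u,L_{kT}u\rangle .$$
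The last term is $O(r^{-1-\rho}\|u\|^2)$ by Lemma 4. Since $\alpha\cdot A$ and $i\beta J$ are null,
$$G-\Gamma Z=\tfrac12\|(Y-E)u\|_T^2-\tfrac12\|Eu\|_T^2+O(\mathcal Z).\tag{28}$$

**Step 3: the estimate.** Integrate $(r^{2\kappa}(G-\Gamma Z))'$. Using (27), (28), and (7) with $\gamma=r^{2\kappa-1}$, we get
$$\int r^{2\kappa-1}\big(\kappa\|(Y-E)u\|_T^2+(1-\kappa)\|Eu\|_T^2\big)\le C\int r^{2\kappa-1}\mathcal Z .$$
Since $0<\kappa<1$, the left side controls $\int r^{2\kappa-1}\mathcal R^2$. Absorbing the term $\mathcal E\mathcal R$ gives
$$\int r^{2\kappa-1}(\mathcal R^2+\mathcal E^2)\le C\int\Big(r^{2\kappa+1}\|f\|^2+r^{2\kappa-1-\rho'}\|u\|_1^2+\Gamma\|u\|^2+\Gamma^2r\|u\|^2\Big).\tag{29}$$
To bound the last term, multiply the identity $\langle u,Ju\rangle'=-2\Gamma\|u\|^2+2\operatorname{Re}\langle u,if\rangle$ by $\Gamma r$ and integrate. This gives
$$\Gamma^2\int r\|u\|^2\le\Gamma\int\|u\|^2+\int r\|f\|^2 .\tag{30}$$

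Let $\psi\in C_c^\infty$ and $\phi=R(z)\psi$. Conjugating $H$ by $e^{\tau\langle x\rangle}$ changes it by an operator of norm at most $\tau$, so $e^{\tau\langle x\rangle}\phi\in H^1$ for $0<\tau<\Gamma$. Thus (29) and (30) apply to $u=\eta\phi$, for which $f=\eta\psi-i\eta'J\phi$.

Now use Theorem 1(c), the inequality $2\kappa<\rho'$, and $\Gamma\|\phi\|_{L^2}^2\le\|\phi\|_{\mathcal B^*}\|\psi\|_{\mathcal B}$. They bound the right side of (29) by $C\|\langle x\rangle^{\kappa+1/2}\psi\|_{L^2}^2$. By (26) and ellipticity of $S$, both quantities in (1) are bounded on each sphere with $r\ge2R$ by $C(\mathcal R+\mathcal E)$. Theorem 1(c) covers bounded $r$. This proves (1), for general $\psi$ by density.

**Step 4: uniqueness and limits.** Suppose that $\phi\in L^2_{\rm loc}$, $(H-\lambda)\phi=0$ and $\pi\phi\in\mathcal B_0^*$. The current of $\phi$ is divergence free on $\mathbb R^d$, so $\langle u,Ju\rangle=0$ for almost every $r$. Since $\{J,m\beta+kJ\}=2k$, the matrix $k/w-J$ is null. Thus, for almost every large $r$,
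$$c\|u\|^2\le\langle u,(k/w-J)u\rangle\le C\|u\|\|\pi u\| .$$
Hence $\phi\in\mathcal B_0^*$. By Theorem 1(a) and the absence of eigenvalues in $I$, $\phi=0$.

For $\psi\in C_c^\infty$, the family $R(\lambda+i\Gamma)\psi$ is precompact in $L^2_{\rm loc}$ by Theorem 1(c). Every limit point as $\Gamma\downarrow0$ solves $(H-\lambda)\phi=\psi$ and satisfies (1), so $\pi\phi\in\mathcal B_0^*$. By uniqueness the limit exists. Finally, $C_c^\infty$ is dense in $\mathcal B$ and $\mathcal B_0^*$ is closed in $\mathcal B^*$. Theorem 1(c) therefore extends the existence of the limit, and the condition $\pi\phi\in\mathcal B_0^*$, to all $\psi\in\mathcal B$. Estimate (1) passes to the limit by lower semicontinuity. ∎

## References

1. S. Arita, K. Ito, *Elementary commutator method for the Dirac equation with long-range perturbations*, arXiv:2511.08209.
2. V. Vogelsang, *Absolutely continuous spectrum of Dirac operators for long-range potentials*, J. Funct. Anal. 76 (1988).
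3. H. Kalf, *Non-existence of eigenvalues of Dirac operators*, Proc. Roy. Soc. Edinburgh Sect. A 89 (1981).
4. A. Berthier, V. Georgescu, *On the point spectrum of Dirac operators*, J. Funct. Anal. 71 (1987).
5. V. Vogelsang, *Absence of embedded eigenvalues of the Dirac equation for long range potentials*, Analysis 7 (1987).
6. H. Kalf, T. Ōkaji, O. Yamada, *Absence of eigenvalues of Dirac operators with potentials diverging at infinity*, Math. Nachr. 259 (2003).
7. D. Hundertmark, H. Kovařík, *Absence of embedded eigenvalues of Pauli and Dirac operators*, J. Funct. Anal. 286 (2024); arXiv:2312.04995.
8. N. Arrizabalaga, L. Cossetti, M. Morales, *On the point spectrum of electromagnetic Dirac operators*, arXiv:2509.03627.
9. A. Boutet de Monvel-Berthier, D. Manda, R. Purice, *Limiting absorption principle for the Dirac operator*, Ann. Inst. H. Poincaré Phys. Théor. 58 (1993).
10. C. Pladdy, Y. Saitō, T. Umeda, *Radiation condition for Dirac operators*, J. Math. Kyoto Univ. 37 (1997).
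11. Y. Gâtel, D. Yafaev, *Scattering theory for the Dirac operator with a long-range electromagnetic potential*, J. Funct. Anal. 184 (2001).
12. K. Ito, E. Skibsted, *Radiation condition bounds on manifolds with ends*, J. Funct. Anal. 278 (2020).
13. R. Froese, I. Herbst, *Exponential bounds and absence of positive eigenvalues for N-body Schrödinger operators*, Comm. Math. Phys. 87 (1982).
14. A. Pliś, *A smooth linear elliptic differential equation without any solution in a sphere*, Comm. Pure Appl. Math. 14 (1961).
15. V. Z. Meshkov, *On the possible rate of decay at infinity of solutions of second order partial differential equations*, Mat. Sb. 182 (1991).
16. B. Cassano, *Sharp exponential localization for solutions of the perturbed Dirac equation*, arXiv:1803.00603.
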